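\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\vspace{0.2cm}\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\bullet$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf On Rational Solutions of Reflection Equation:\\[1mm]
a Proof by Counting Zeros}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\noindent
{\bf Abstract.} A short proof is given of the theorem of Isaev and
Ogievetsky that $(y_n-\xi x)/(y_n-\xi x^{-1})$ solves the reflection
equation in the affine Hecke algebra and, for a specific value of $\xi^2$,
in the affine Birman-Murakami-Wenzl algebra. The equation is reduced to the
vanishing of a polynomial in one variable, of degree at most two and at most
four respectively. Four zeros of this polynomial are evident. In the
Birman-Murakami-Wenzl case a crossing relation supplies the fifth.

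\vskip 1cm
\section*{Introduction}

Boundary conditions which preserve integrability are governed by the
reflection equation \cite{Cher}, \cite{Skl}, \cite{GZ}. Isaev and Ogievetsky
\cite[Propositions 1 and 2]{IO} discovered that one fractional linear
function of the affine generator solves this equation both in the affine
Hecke algebra and in the affine Birman-Murakami-Wenzl (BMW) algebra. Their
formula yields boundary $K$-matrices and Hamiltonians of open chains in
representations of these algebras.

\medskip
Several verifications are available in the Hecke case. In \cite{IO} the
solution is brought to the form of a linear Ansatz with central coefficients,
and the Ansatz is substituted into the equation. For cyclotomic quotients,
Kulish and Mudrov \cite{KM} expand the equation in a basis and solve the
resulting functional equations. Cramp\'e, Finn, Ragoucy and Vanicat
\cite[Section 4.2]{CFRV}, who work with a variant of the affine relation,
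clear one denominator and expand the result using commutation relations
proved by induction. For the BMW case, \cite{IO} refers to a long direct
calculation which is not reproduced there. The result is used in
\cite{IMO}, \cite{IKT}, \cite{Isa}, but we know of no published account of
that calculation.

\medskip
In this paper both cases are proved without expanding the equation. The first
step, clearing one denominator, is that of \cite{CFRV}. After this step the
equation says that a Laurent polynomial $F(w)$ is invariant under
$w\to w^{-1}$. The constant reflection equation makes the extreme terms of
$F(w)-F(w^{-1})$ cancel, and what remains has more zeros than its degree
allows. This settles the Hecke case at once (Section 1). The BMW case
(Section 2) needs one more zero, which lies at the point where the baxterized
element is proportional to the generator $\kappa_n$. Determining a polynomial
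from special values of a spectral parameter is a classical device (see, e.g.,
\cite{Kor}); the point here is that so few values suffice.

\section{Reflection equation for the Hecke algebra}

Both algebras considered in this paper contain invertible elements
$\sigma_1,\dots,\sigma_M$ and elements $y_1,\dots,y_{M+1}$ with
\begin{gather}
\label{braid}
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}\,,\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1)\,,\\
\label{aff}
y_{i+1}=\sigma_iy_i\sigma_i\,,\qquad y_iy_j=y_jy_i\,,\qquad
y_j\sigma_i=\sigma_iy_j\quad(j\neq i,i+1)\,.
\end{gather}
Fix $q\in\mathbb C\setminus\{0\}$ and put $\lambda=q-q^{-1}$. Adding the
relations $\sigma_i-\sigma_i^{-1}=\lambda$ gives the affine Hecke algebra
$\hat H_{M+1}$, whose baxterized elements are
\begin{equation}
\label{baxH}
\sigma_n(t)=\sigma_n-t\,\sigma_n^{-1}\,.
\end{equation}
We study the reflection equation
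\begin{equation}
\label{RE}
\sigma_n(x/z)\,y_n(x)\,\sigma_n(xz)\,y_n(z)=
y_n(z)\,\sigma_n(xz)\,y_n(x)\,\sigma_n(x/z)
\end{equation}
for the function
\begin{equation}
\label{sol}
y_n(x)=\frac{y_n-\xi x}{y_n-\xi x^{-1}}\,,
\end{equation}
where $\xi$ is central. This function is plainly {\it unitary},
$y_n(x)y_n(x^{-1})=1$. By (\ref{aff}) it is {\it local}, which means that it
commutes with $\sigma_i$ for $i\neq n-1,n$. Only (\ref{RE}) needs a proof.

\medskip
The way in which the fractions are defined will not matter. We take $x,z$ to
be nonzero elements of a field $\mathbb F\supseteq\mathbb C$, so they may be
numbers or indeterminates. We map the affine algebra to any
$\mathbb F$-algebra $\mathcal A$ in which the denominators are invertible.
This covers localizations, formal series, cyclotomic quotients and matrix
representations.

\medskip
Fix $n$ and $x$, and write
$$
\sigma=\sigma_n\,,\qquad y=y_n\,,\qquad
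\bar y=\sigma y\sigma=y_{n+1}\,,\qquad K=y_n(x)\,.
$$
Since $\bar y$ commutes with $y$, it commutes with $K$. Equation (\ref{RE})
is unchanged when $\sigma_n(t)$ is rescaled by a scalar function. In both
algebras a suitable multiple of $\sigma_n(t)$ is a polynomial of the form
\begin{equation}
\label{r}
r(t)=\sigma+\dots+\gamma\,\sigma^{-1}t^{d}\,,\qquad
\mbox{where $\gamma$ and $r(1)$ are scalars.}
\end{equation}
Here $d=1$ for the Hecke algebra and $d=2$ for the BMW algebra. Introduce two
Laurent polynomials in a new variable $w$:
\begin{equation}
\label{F}
F(w)=(y-\xi w^{-1})\;r(x/w)\;K\;r(xw)\;(y-\xi w)\,,\qquad
D(w)=F(w)-F(w^{-1})\,.
\end{equation}
Multiplying (\ref{RE}) by $y-\xi z^{-1}$ on the left and on the right turns
it into $F(z)=F(z^{-1})$. Thus {\it it is enough to show that $D=0$.}

\medskip
In doing so we may and shall assume that $x$ is transcendental over
$\mathbb C$. Indeed, one can replace $x$ by $x+\varepsilon$ and work in the
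algebra $\mathcal A((\varepsilon))$ over the field
$\mathbb F((\varepsilon))$. The coefficients of $D$ then lie in
$\mathcal A[[\varepsilon]]$, and one sets $\varepsilon=0$ at the end.

\head{Lemma 1.}
{\it For any $r(t)$ of the form (\ref{r}), $w^dD(w)$ is a polynomial of
degree at most $2d$ which vanishes at $w=1,\,-1,\,x,\,x^{-1}$.}

\head{Proof.}
The powers of $w$ in $F$ range from $w^{d+1}$ to $w^{-d-1}$. Up to the common
factor $-\gamma\xi x^d$, the coefficients of these two extreme powers are
$$
y\,\sigma K\sigma^{-1}=\sigma^{-1}\,\bar yK\,\sigma^{-1}
\qquad\mbox{and}\qquad
\sigma^{-1}K\sigma\,y=\sigma^{-1}\,K\bar y\,\sigma^{-1}\,.
$$
They are equal, so they cancel in $D$. This gives the bound on the degree.

The equalities $D(\pm1)=0$ hold by definition. Since $r(1)$ is a scalar and
$(y-\xi x^{-1})K=K(y-\xi x^{-1})=y-\xi x$, we have
$$
F(x)=r(1)\,(y-\xi x)\,r(x^2)\,(y-\xi x)=F(x^{-1})\,,
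$$
and hence $D(x^{\pm1})=0$. \fin

A polynomial of degree at most $2d$ with coefficients in an
$\mathbb F$-vector space is zero if it has more than $2d$ distinct zeros in
$\mathbb F$, as one sees coordinate by coordinate. We obtain the first half
of the theorem of \cite{IO}.

\head{Proposition 1.}
{\it In the affine Hecke algebra, the local unitary function (\ref{sol})
satisfies (\ref{RE}) for every $\xi\in\mathbb C$ and every $n=1,\dots,M$.}

\head{Proof.}
The element $r(t)=\sigma-t\sigma^{-1}$ has the form (\ref{r}) with $d=1$ and
$r(1)=\lambda$. By Lemma 1, $wD(w)$ has degree at most two and has four
distinct zeros. Therefore $D=0$. \fin

\head{Remark 1.}
The proof of (\ref{RE}) uses nothing about $\xi$ except that it commutes with
$\sigma_n$ and $y_n$. So it also covers the non-scalar $\xi$ of
\cite[Remark 2]{IO}.

\section{Reflection equation for the BMW algebra}

Let $\nu\in\mathbb C\setminus\{0,\pm q^{\pm1}\}$. We use the affine BMW
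algebra $\overline{BMW}_{M+1}$ as defined in \cite{IO}. Besides $\sigma_i$
and $y_j$ it has generators $\kappa_1,\dots,\kappa_M$ and a central generator
$c$. In addition to (\ref{braid}) and (\ref{aff}) they obey
\begin{gather}
\label{b1}
\sigma_i-\sigma_i^{-1}=\lambda(1-\kappa_i)\,,\qquad
\sigma_i\kappa_i=\kappa_i\sigma_i=\nu\kappa_i\,,\\
\label{b2}
\kappa_{i+1}\sigma_i^{\pm1}\kappa_{i+1}=\nu^{\mp1}\kappa_{i+1}\,,\\
\label{b3}
y_1y_2\,\kappa_1=\kappa_1\,y_1y_2=c\,\kappa_1\,.
\end{gather}
The remaining requirements of \cite{IO} will not be needed; they are listed
in Remark 3. Each of the two roots $a\in\{q,-q^{-1}\}$ of $a-a^{-1}=\lambda$
gives a baxterized element
\begin{equation}
\label{baxB}
\sigma_n(t)=\sigma_n-t\sigma_n^{-1}
+\lambda\,\frac{\nu+a}{\nu+at^{-1}}\,\kappa_n\,.
\end{equation}
We denote its pole by
$$
\theta=-a/\nu\,;
$$
the restriction on $\nu$ ensures that $\theta\neq1$. We keep the notation of
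Section 1 and write $\kappa=\kappa_n$, $\sigma(t)=\sigma_n(t)$. Eliminating
either $\sigma^{-1}$ or $\sigma$ by (\ref{b1}), we get
\begin{equation}
\label{two}
\sigma(t)=(1-t)\,\sigma+\lambda t+t\beta\,\kappa
=(1-t)\,\sigma^{-1}+\lambda+\theta\beta\,\kappa\,,\qquad
\beta=\frac{\lambda(1-t)}{t-\theta}\,.
\end{equation}

The following standard fact serves only to pass from $n=1$ to arbitrary $n$.

\head{Lemma 2.}
{\it For every $n$ we have
$y_ny_{n+1}\,\kappa_n=\kappa_n\,y_ny_{n+1}=c\,\kappa_n$.}

\head{Proof.}
If $\lambda=0$, then $\sigma_n^2=1$ and $\nu^2\neq1$, so $\kappa_n=0$.
Otherwise $\kappa_n=1-(\sigma_n-\sigma_n^{-1})/\lambda$. The element
$p_n=y_ny_{n+1}=(y_n\sigma_n)^2=(\sigma_ny_n)^2$ commutes with $\sigma_n$ and
hence with $\kappa_n$. Put $g=\sigma_n\sigma_{n+1}$ and
$h=\sigma_{n+1}\sigma_n$. Relations (\ref{aff}) and (\ref{braid}) give
$$
p_{n+1}=g\,p_n\,h\,,\qquad
\kappa_n=g^{-1}\kappa_{n+1}\,g=h\,\kappa_{n+1}h^{-1}\,.
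$$
Multiplying the last equality on the left by $\kappa_{n+1}$ and using
(\ref{b1}), (\ref{b2}), we find $\kappa_{n+1}g=\kappa_{n+1}h^{-1}$. Now, by
induction starting from (\ref{b3}),
$$
\kappa_{n+1}p_{n+1}=g\,\kappa_np_n\,h=c\,g\,\kappa_nh
=c\,\kappa_{n+1}\,gh=c\,\kappa_{n+1}\,,
$$
as required. \fin

The fifth zero of $D$ comes from the next lemma.

\head{Lemma 3.}
{\it Let $\xi^2=\theta c$. Put $w_0=\theta/x$ and $t=x/w_0$. Then
\begin{equation}
\label{cross}
\begin{aligned}
(y-\xi w_0^{-1})\,\sigma(t)\,K\kappa&=(y-\xi w_0)\,S\,,\\
\kappa K\,\sigma(t)\,(y-\xi w_0^{-1})&=S\,(y-\xi w_0)\,,
\end{aligned}
\end{equation}
with the same element $S=t(at-a^{-1})\,\kappa+t\beta\,\kappa K\kappa$ in both
lines.}

\head{Proof.}
Note that $t=x^2/\theta$ is transcendental, so $t\neq\theta$. In terms of
$u=\xi/x$,
$$
\xi w_0^{-1}=tu\,,\qquad \xi w_0=\theta u\,,\qquad
K=\frac{y-t\theta u}{y-u}\,,\qquad c=tu^2\,.
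$$
To compute $(y-tu)\sigma(t)$, multiply the first expression in (\ref{two}) by
$y$ and the second by $tu$. Since $y\sigma=\sigma^{-1}\bar y$, the difference
is
\begin{equation}
\label{three}
(y-tu)\,\sigma(t)=(1-t)\,\sigma^{-1}(\bar y-tu)+\lambda t\,(y-u)
+t\beta\,(y-\theta u)\,\kappa\,.
\end{equation}
We multiply (\ref{three}) on the right by $K\kappa$. For the first term we
use the following identity between commuting elements:
\begin{equation}
\label{comm}
(y-t\theta u)(\bar y-tu)=t\,(y-u)(\theta\bar y-u)
+(1-t\theta)(y\bar y-tu^2)\,.
\end{equation}
By Lemma 2, $(y\bar y-tu^2)\kappa=0$. The denominator of $K$ therefore
cancels, and
$$
\sigma^{-1}(\bar y-tu)K\kappa=t\,\sigma^{-1}(\theta\bar y-u)\,\kappa
=t\,(\theta\nu y-\nu^{-1}u)\,\kappa=t\,(a^{-1}\theta u-ay)\,\kappa\,.
$$
As $\lambda=a-a^{-1}$, the first two terms of (\ref{three}) together
contribute
$$
t\left[(1-t)(a^{-1}\theta u-ay)+\lambda\,(y-t\theta u)\right]\kappa
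=t\,(at-a^{-1})\,(y-\theta u)\,\kappa\,.
$$
The third term contributes $t\beta\,(y-\theta u)\,\kappa K\kappa$. This
proves the first line of (\ref{cross}). All the defining relations also hold
in the opposite algebra of $\mathcal A$, and the first line for that algebra
is the second line for $\mathcal A$. \fin

We can now prove the second half of the theorem of \cite{IO}.

\head{Proposition 2.}
{\it Let $\xi$ be a central element of $\overline{BMW}_{M+1}$ with
$\xi^2=-ac/\nu$, and let $f$ be a scalar function with $f(x)f(x^{-1})=1$.
Then, for every $n=1,\dots,M$, the local unitary function
$$
f(x)\,\frac{y_n-\xi x}{y_n-\xi x^{-1}}
$$
satisfies (\ref{RE}) with the baxterized elements (\ref{baxB}).}

\head{Proof.}
The factor $f(x)f(z)$ is common to both sides of (\ref{RE}), so we take
$f=1$. The polynomial
$$
r(t)=(1-t/\theta)\,\sigma(t)
=(1-t/\theta)(\sigma-t\sigma^{-1})+\lambda\,(1-1/\theta)\,t\,\kappa
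$$
has the form (\ref{r}) with $d=2$ and $r(1)=\lambda(1-1/\theta)$. By Lemma 1,
$w^2D(w)$ has degree at most four and vanishes at $\pm1$ and $x^{\pm1}$.

Furthermore, $r(\theta)=\lambda(\theta-1)\kappa$. With $w_0=\theta/x$ and
$t=x/w_0$, the two lines of (\ref{cross}) give
$$
F(w_0)=\lambda(\theta-1)(1-t/\theta)\;(y-\xi w_0)\,S\,(y-\xi w_0)
=F(w_0^{-1})\,.
$$
The five zeros $1,\,-1,\,x,\,1/x,\,\theta/x$ are distinct, because $x$ is
transcendental and $\theta\neq1$. Therefore $D=0$. \fin

\head{Remark 2.}
The proof explains why $\xi$ is free in Proposition 1 and constrained in
Proposition 2. The four zeros of Lemma 1 exist for every $\xi$. The condition
$\xi^2=-ac/\nu$ is needed only for the fifth, where it makes the last term of
(\ref{comm}) annihilate $\kappa$.

\head{Remark 3.}
The definition in \cite{IO} also imposes the relations
$\kappa_1y_1^k\kappa_1=Q^{(k)}\kappa_1$ with central $Q^{(k)}$, the
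invertibility of $y_1$ and $c$, and the existence of a square root of $c$.
The square root only guarantees that $\xi$ exists. The other requirements
have not been used, and Proposition 2 holds without them. In particular, the
element $\kappa K\kappa$ never has to be evaluated: it is enough that it
reads the same in both directions.

\head{Remark 4.}
When $\kappa K\kappa$ is a scalar multiple of $\kappa$, the first line of
(\ref{cross}) says that $\sigma_n(x^2/\theta)\,y_n(x)\,\kappa_n$ is
proportional to $y_n(\theta/x)\,\kappa_n$. Up to normalization, this is the
boundary cross-unitarity condition of Ghoshal and Zamolodchikov \cite{GZ}.
Related identities for resolvents of $y_n$ appear, for other purposes, in
\cite[Lemma 1]{IMO} and \cite[Section 3.2]{DRV}.

\begin{thebibliography}{99}

\bibitem{Cher} I.V. Cherednik, {\it Factorizing particles on a half-line and
root systems}, Theor. Math. Phys. {\bf 61} (1984) 977.

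\bibitem{Skl} E.K. Sklyanin, {\it Boundary conditions for integrable quantum
systems}, J. Phys. A {\bf 21} (1988) 2375.

\bibitem{GZ} S. Ghoshal and A.B. Zamolodchikov, {\it Boundary S matrix and
boundary state in two-dimensional integrable quantum field theory},
Int. J. Mod. Phys. A {\bf 9} (1994) 3841.

\bibitem{IO} A.P. Isaev and O.V. Ogievetsky, {\it On Baxterized solutions of
reflection equation and integrable chain models}, arXiv:math-ph/0510078.

\bibitem{KM} P.P. Kulish and A.I. Mudrov, {\it Baxterization of solutions to
reflection equation with Hecke R-matrix}, arXiv:math/0508289.

\bibitem{CFRV} N. Cramp\'e, C. Finn, E. Ragoucy and M. Vanicat,
{\it Integrable boundary conditions for multi-species ASEP},
arXiv:1606.01018.

\bibitem{IMO} A.P. Isaev, A.I. Molev and O.V. Ogievetsky, {\it Idempotents
for Birman-Murakami-Wenzl algebras and reflection equation},
arXiv:1111.2502.

\bibitem{IKT} A.P. Isaev, A.N. Kirillov and V.O. Tarasov, {\it Bethe
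subalgebras in affine Birman-Murakami-Wenzl algebras and flat connections for
$q$-KZ equations}, arXiv:1510.05374.

\bibitem{Isa} A.P. Isaev, {\it Lectures on quantum groups and Yang-Baxter
equations}, arXiv:2206.08902.

\bibitem{Kor} V.E. Korepin, {\it Calculation of norms of Bethe wave
functions}, Commun. Math. Phys. {\bf 86} (1982) 391.

\bibitem{DRV} Z. Daugherty, A. Ram and R. Virk, {\it Affine and degenerate
affine BMW algebras: the center}, arXiv:1105.4207.

\end{thebibliography}

\end{document}
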